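\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\card}{card}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem*{Thm*}{Theorem}
\newtheorem*{Cor*}{Corollary}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf The invariant measures of the three dot system\\[1ex] cannot be classified}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Ledrappier's three dot system \cite{Led} is the compact group
$$X=\{x:\Z^2\to\Z/2\Z\mid \forall z\in\Z^2\quad x(z)+x(z+e_1)+x(z+e_2)=0\},$$
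where $(e_1,e_2)$ is the standard basis. The group $\Z^2$ acts on $X$ by the automorphisms $(T_zx)(w)=x(w+z)$. We write $T=T_{e_1}$ and $S=T_{e_2}$, and we let $\mu_0$ be the Haar measure of $X$. An invariant measure on $X$ will always be a $\Z^2$-invariant Borel probability measure. To give such a measure is the same as to give a probability measure on $\F_2((1/t))/\F_2[t]$ which is invariant under multiplication by $t$ and by $t+1$.

Classifying these measures is the characteristic $2$ counterpart of Furstenberg's problem \cite{Fu} on the maps $\times2$ and $\times3$ of the circle (see also \cite[\S14]{Boy}). Positive entropy, together with additional ergodicity assumptions, characterizes $\mu_0$ \cite{HMM,Ein,Piv,Sab}; recent work in this direction is \cite{Tal}. There are also other invariant measures, built from subgroups of $X$ that are stable under a sublattice of $\Z^2$, or from automatic configurations \cite{KS,Ein,Silb,RY}. As a new approach to the classification, Quint \cite{Q} used percolation to divide the nonatomic ergodic measures into two classes, the tree type and the ribbon type.

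In this article we show that the classification, up to isomorphism, is exactly as hard as that of all ergodic transformations. By the anti-classification theorems of ergodic theory, it is therefore impossible.

Let $\Gamma$ be a countable abelian group. It acts on the compact space $\Omega=(\{0,1\}^{\mathbb N^*})^\Gamma$ by $(\gamma\omega)(\beta)=\omega(\beta+\gamma)$. Let $\cE(\Gamma)$ be the set of $\Gamma$-invariant ergodic probability measures on $\Omega$, with the weak-$*$ topology. Every ergodic action of $\Gamma$ on a standard probability space is isomorphic to $(\Omega,P)$ for some $P$ in $\cE(\Gamma)$. Our main result is the

\begin{Thm*}
Let $\Gamma$ be a countable abelian group and let $\mathcal U$ be a weak-$*$ neighbourhood of $\mu_0$. There is a continuous map $P\mapsto\mu_P$ from $\cE(\Gamma)$ to the set of invariant measures on $X$ lying in $\mathcal U$, such that the following holds for all $P$ and $Q$ in $\cE(\Gamma)$.
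\begin{enumerate}
\item[(i)] The measure $\mu_P$ has full support. For every $z\neq0$, the transformation $(X,\mu_P,T_z)$ is weakly mixing and has singular spectrum, hence zero entropy.
\item[(ii)] If $(\Omega,Q)$ is a factor of (resp.\ is isomorphic to) $(\Omega,P)$, then the $\Z^2$-action $(X,\mu_Q)$ is a factor of (resp.\ is isomorphic to) $(X,\mu_P)$.
\item[(iii)] If, for one $z\neq0$, the transformation $(X,\mu_Q,T_z)$ is a factor of (resp.\ is isomorphic to) $(X,\mu_P,T_z)$, then $(\Omega,Q)$ is a factor of (resp.\ is isomorphic to) $(\Omega,P)$.
\end{enumerate}
\end{Thm*}

Recall that an equivalence relation $E$ is Borel reducible to another one $E'$ if there is a Borel map $f$ with $xEy\Leftrightarrow f(x)E'f(y)$. It is classifiable by countable structures if it is Borel reducible to isomorphism of countable structures, such as graphs or groups. Isomorphism of ergodic transformations of $[0,1]$ is complete analytic, by Foreman, Rudolph and Weiss \cite{FRW}, and it is not classifiable by countable structures, by Hjorth \cite{Hj} (see also \cite{FW1}). We obtain the

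\begin{Cor*}
Isomorphism of weakly mixing invariant measures on $X$ and isomorphism of arbitrary ergodic transformations are Borel reducible to one another. In particular, the first relation is complete analytic, hence not Borel, and it is not classifiable by countable structures.
\end{Cor*}

Foreman and Weiss \cite{FW2} proved that isomorphism is not Borel for measure preserving diffeomorphisms of the torus, by letting the diffeomorphism vary. Here the transformations are fixed automorphisms of a compact group, and only the measure varies. The situation is the opposite of the one expected on the circle, where Furstenberg's conjecture predicts that the ergodic measures are Lebesgue measure and those on finite orbits. Our construction rests on the Frobenius identity and gives no information on that conjecture.

The theorem cannot be proved by embedding $(\Omega,P)$ into $X$, because $X$ carries very few systems. For instance, every character $\chi$ of $X$ satisfies $\chi\cdot(\chi\circ T^{2^n})=\chi\circ S^{2^n}$. Hence the Fourier coefficients of a mixing invariant measure are all $0$ or $1$, and this measure is $\mu_0$ or $\delta_0$. We shall instead hide the action of $\Gamma$ in the weak closure of the action of $\Z^2$. A $\mu_P$-typical configuration is the sum of a Poisson family of configurations of density zero. Each of these is a sum of almost disjoint translates of an infinite Sierpi\'nski gasket, and the choice of the translates that are present records a point of $\Omega$.

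Several tools come from earlier work. Infinite invariant measures on Sierpi\'nski-like tilings are studied by Cortez and Solomyak \cite{CS}. The representation of infinitely divisible processes by Poisson suspensions goes back to Maruyama (see \cite{Roy1}). Separating tensor powers by weak limits is a classical idea (see Stepin \cite{St}), applied to Poisson suspensions by Danilenko and Ryzhikov \cite{DR}. The principle that an isomorphism of Poisson suspensions which preserves the first chaos comes from the bases is due to Roy \cite{Roy2}. We prove the form of it that we need.

In Section \ref{gasket} we estimate the overlaps of the gasket with its translates. In Section \ref{base} we attach to $P$ an action of $\Z^2$ with an infinite invariant measure, and in Section \ref{coding} we embed this action in $X$. Section \ref{poisson} deals with its Poisson suspension, and the theorem is proved in Section \ref{proof}. In Sections \ref{entropy} and \ref{ribbon} we show that the problem remains as hard for measures of positive entropy and for measures of ribbon type.

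\section{The Sierpi\'nski gasket}
\label{gasket}

Let $\Z_2$ be the ring of $2$-adic integers. Set $D=\{0,e_1,e_2\}$ and
$$K=\Big\{\sum_{i\geq0}2^id_i\ \Big|\ d_i\in D\Big\}\subset\Z_2^2.$$
The digits $d_i$ of a point of $K$ are unique. Let $\kappa$ be the probability measure on $K$ under which they are independent and uniform. The image $K_N$ of $K$ in $(\Z/2^N\Z)^2$ has $3^N$ elements. For $v$ in $\Z^2$, we put
$$r_N(v)=\kappa(\{k\in K\mid k+v\in K+2^N\Z_2^2\}).$$
These overlaps are small on average along every line:

\begin{Prop}\label{overlap}
Let $z\neq0$ be in $\Z^2$ and let $2^e$ be the largest power of $2$ dividing $z$. For all $w$ in $\Z^2$ and $N\geq1$, we have
$$\frac1{2^N}\sum_{t=0}^{2^N-1}r_N(tz+w)\leq2^e\left(\frac56\right)^N.$$
\end{Prop}

\begin{proof}
Write $z=2^e(a,b)$ and set $\ell(k_1,k_2)=bk_1-ak_2$. The left-hand side is $6^{-N}$ times the number of triples $(t,k,k')$ with $k,k'$ in $K_N$ and $k'-k\equiv tz+w$ modulo $2^N$. A pair $(k,k')$ occurs in at most $2^e$ such triples, and if it occurs then $\ell(k'-k)\equiv\ell(w)$ modulo $2^N$. Once the digits of $k$ and $k'$ of index less than $i$ are chosen, this congruence fixes the parity of $\ell(d_i'-d_i)$. Since $a$ and $b$ are not both even, $\ell$ takes on $D$ one parity twice and the other once. So there are at most $5$ choices for $(d_i,d_i')$, and at most $5^N$ pairs.
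\end{proof}

The link with $X$ is a $2$-adic form of Pascal's rule.

\begin{Lem}\label{pascal}
If $\eta$ is in $\Z_2^2\setminus\Z^2$, the configuration $z\mapsto\one_K(\eta-z)$ belongs to $X$.
\end{Lem}

\begin{proof}
The group algebra of $(\Z/2^N\Z)^2$ over $\F_2$ is generated by two elements $s_1,s_2$ of order $2^N$. In this algebra, with $p=1+s_1+s_2$, we have
$$\one_{K_N}=\prod_{i<N}(1+s_1^{2^i}+s_2^{2^i})=p^{2^N-1},\qquad\text{so}\qquad p\,\one_{K_N}=p^{2^N}=1.$$
Thus $\one_{K_N}(\zeta)+\one_{K_N}(\zeta-e_1)+\one_{K_N}(\zeta-e_2)$ is even when $\zeta\not\equiv0$ modulo $2^N$. As $K$ is closed, letting $N\to\infty$ gives the same property for $\one_K$ at every $\zeta\neq0$ in $\Z_2^2$. We apply this to $\zeta=\eta-z$.
\end{proof}

We also need the invariance and ergodicity of $\kappa$.

\begin{Lem}\label{kappa}
If $E\subset K$ is Borel, $w\in\Z^2$ and $E+w\subset K$, then $\kappa(E+w)=\kappa(E)$. If $\kappa(E)>0$, a Borel function on $E$ which takes the same value at any two points differing by an element of $\Z^2$ is constant almost everywhere.
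\end{Lem}

\begin{proof}
For compact $E\subset K$ we have $\kappa(E)=\lim3^{-N}\card(E\bmod2^N)$. The first assertion follows, by regularity. Changing finitely many digits adds an element of $\Z^2$. So the second assertion follows from Kolmogorov's zero-one law, applied to the invariant extension of the function to $K\cap(E+\Z^2)$.
\end{proof}

\section{An action with an infinite invariant measure}
\label{base}

We fix a sequence $(z_n,\gamma_n)_{n\geq1}$ in $(\Z^2\setminus\{0\})\times\Gamma$ which takes every value infinitely often. We write $\abs{\cdot}$ for the supremum norm on $\Z^2$.

\begin{Lem}\label{choice}
There exist integers $1\leq M_1<N_1<M_2<N_2<\cdots$ and nonzero vectors $v_n\in2^{M_n}\Z z_n$ with the following properties for every $n\geq1$.
\begin{enumerate}
\item[(a)] $\abs{v_1}+\dots+\abs{v_{n-1}}\leq2^{M_n-n}$.
\item[(b)] Let $E_n$ be the set of $k$ in $K$ such that
$$k+w+u_1v_1+\dots+u_nv_n\in K+2^{N_n}\Z_2^2$$
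for some $w\in\Z^2$ with $\abs w\leq n$ and some integers $\abs{u_i}\leq2$ with $u_n\neq0$. Then $\kappa(E_n)\leq2^{-n-1}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Suppose the choices of index less than $n$ have been made. Take $M_n$ large enough for (a). If $N_n=N$ and $v_n=t2^{M_n}z_n$, then
$$\kappa(E_n)\leq\sum_{w,u}r_N\Big(tu_n2^{M_n}z_n+w+\sum_{i<n}u_iv_i\Big),$$
and the index set of this sum is finite and independent of $N$ and $t$. By Proposition \ref{overlap}, the average of the sum over $0\leq t<2^N$ tends to $0$ as $N\to\infty$. So (b) holds for suitable $N$ and $t$. It forces $v_n\neq0$, since otherwise $E_n=K$.
\end{proof}

We set
$$K^*=K\setminus\Big(\Z^2\cup\bigcup_{n\geq1}E_n\Big),$$
so that $\kappa(K^*)\geq\frac12$. For a sequence of integers $u=(u_n)_{n\geq1}$, let $c(u)=\sum u_nv_n\in\Z_2^2$. If $u$ has finite support, $c(u)$ is in $\Z^2$, and we also let $g(u)=\sum u_n\gamma_n\in\Gamma$. The set $K^*$ was designed for the

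\begin{Lem}\label{separation}
Let $k\in K^*$, $w\in\Z^2$, and let $u$ be a sequence of integers with $\abs{u_i}\leq2$. If $k+w+c(u)\in K$, then $u_n=0$ for every $n\geq\abs w$.
\end{Lem}

\begin{proof}
The vectors $v_i$ with $i>n$ are divisible by $2^{N_n}$. If $u_n\neq0$ and $n\geq\abs w$, reduction modulo $2^{N_n}$ shows that $k$ belongs to $E_n$.
\end{proof}

Let $C=\{0,1\}^{\mathbb N^*}$, with its uniform Bernoulli measure $\nu$. We write $j\sim j'$ when two elements of $C$ differ in finitely many places. By Lemma \ref{separation} with $w=0$, the map $(k,j)\mapsto k+c(j)$ is injective on $K^*\times C$. We identify $K^*\times C$ with its image $A$, which is a Borel subset of $\Z_2^2$, and we set
$$B=A+\Z^2.$$
Let $w\in\Z^2$. By Lemma \ref{separation} again, $A\cap(A-w)$ splits into finitely many Borel pieces, on each of which the translation by $w$ reads $(k,j)\mapsto(k+w-c(u),j+u)$ for a fixed $u$ with finite support. By Lemma \ref{kappa}, these maps preserve $\kappa\otimes\nu$. Hence the restriction of $\kappa\otimes\nu$ to $A$ extends uniquely to a $\sigma$-finite measure $m$ on $B$ which is invariant under the translations of $\Z^2$.

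Enumerate $\Z^2$, starting with $0$. For $\xi$ in $B$, write $\xi=k+c(j)+w$ with $(k,j)\in K^*\times C$ and $w$ the first possible element of $\Z^2$, and set $J(\xi)=j$. By Lemma \ref{separation},
\begin{equation}\label{tail}
\text{if }\xi\in K+c(j')+\Z^2\text{ with }j'\in C,\text{ then }j'\sim J(\xi).
\end{equation}
In particular $J(\xi-z)\sim J(\xi)$ for $z$ in $\Z^2$. We can thus define commuting actions of $\Z^2$ and $\Gamma$ on $B\times\Omega$ by
$$T_z(\xi,\omega)=\big(\xi-z,\ g(J(\xi-z)-J(\xi))\,\omega\big),\qquad R_\gamma(\xi,\omega)=(\xi,\gamma\omega).$$
If $P$ is a $\Gamma$-invariant probability measure on $\Omega$, both actions preserve $m\otimes P$. We let $U_zf=f\circ T_z$ and $V_\gamma f=f\circ R_\gamma$ be the associated unitary operators of $L^2(m\otimes P)$. The second action can be recovered from the first:

\begin{Prop}\label{weaklimit}
Let $z\neq0$ be in $\Z^2$ and $\gamma$ be in $\Gamma$. As $n\to\infty$ along the integers with $(z_n,\gamma_n)=(z,\gamma)$, the operators $U_{-v_n}$ converge weakly to $\frac12V_\gamma$.
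\end{Prop}

\begin{proof}
Consider bounded functions $f,f'$ that vanish outside $A\times\Omega=K^*\times C\times\Omega$ and depend on only finitely many coordinates of $j\in C$. The translates of such functions span a dense subspace, and all our operators commute. So it suffices to prove that, for fixed $w$ in $\Z^2$ and large $n$ with $\gamma_n=\gamma$,
\begin{equation}\label{half}
\int(f\circ T_{w-v_n})f'\,d(m\otimes P)=\frac12\int(f\circ R_\gamma T_w)f'\,d(m\otimes P).
\end{equation}

Let $b=(k,j,\omega)$ be in $A\times\Omega$, let $n>\abs w$, and let $\delta_n$ be the sequence with a single $1$, in position $n$. The point $T_wb$ lies in $A\times\Omega$ if and only if there is a sequence $u$ with $j+u\in C$ and $k-w-c(u)\in K^*$. By Lemma \ref{separation}, we then have $u_i=0$ for $i\geq\abs w$, and
$$T_wb=(k-w-c(u),\ j+u,\ g(u)\omega).$$
Likewise, $T_{w-v_n}b$ lies in $A\times\Omega$ if and only if there is $u'$ with $j+u'\in C$ and $k-w-c(u'-\delta_n)\in K^*$. The entries of $u=u'-\delta_n$ are at most $2$ in absolute value, so again $u_i=0$ for $i\geq\abs w$. Therefore $T_{w-v_n}b$ is in $A\times\Omega$ if and only if $j_n=0$ and $T_wb$ is in $A\times\Omega$. In that case,
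$$T_{w-v_n}b=(k-w-c(u),\ j+u+\delta_n,\ (g(u)+\gamma)\omega).$$
For large $n$, we get $f(T_{w-v_n}b)=(1-j_n)f(R_\gamma T_wb)$. The function $f(R_\gamma T_wb)f'(b)$ depends on only finitely many coordinates of $j$, and \eqref{half} follows.
\end{proof}

From this we deduce the

\begin{Cor}\label{ergodic}
We have $m(B)=\infty$. If $P$ is ergodic, the action of $\Z^2$ on $(B\times\Omega,m\otimes P)$ is ergodic.
\end{Cor}

\begin{proof}
By Proposition \ref{weaklimit} with $\gamma=0$, no nonzero element of $L^2(m\otimes P)$ is invariant. Hence $m(B)=\infty$.

Let $\varphi$ be a bounded invariant function. Multiplication by $\varphi$ commutes with the $U_z$, hence with their weak limits, so $\varphi\circ R_\gamma=\varphi$ for all $\gamma$. As $P$ is ergodic, $\varphi$ does not depend on $\omega$. On $A$, the function $\varphi(k,j)$ is unchanged when $k$ is moved within $K^*$ by an element of $\Z^2$. By Lemma \ref{kappa}, it depends only on $j$. Finally, the translation by $v_n$ changes $j_n=0$ into $j_n=1$. By the zero-one law, $\varphi$ is constant on $A\times\Omega$, hence on $B\times\Omega$.
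\end{proof}

\section{The coding}
\label{coding}

We define a mark $a:C\times\Omega\to\Z/2\Z$ as follows. If $j_1=0$, then $a(j,\omega)=1$. If $j$ begins with the word $10^{r-1}1$, where $r\geq1$, then $a(j,\omega)$ is the $r$-th bit of $\omega(0)$. For the remaining sequence $j=100\cdots$, we take $a(j,\omega)=0$. For $(\xi,\omega)$ in $B\times\Omega$ and $z$ in $\Z^2$, we set
\begin{equation}\label{defF}
F(\xi,\omega)(z)=\sum_{j\sim J(\xi)}\one_K(\xi-z-c(j))\ a\big(j,g(j-J(\xi))\omega\big)\in\Z/2\Z.
\end{equation}
By Lemma \ref{separation}, this sum has finitely many nonzero terms for each $z$. So $F(\xi,\omega)$ is a locally finite sum of translates of one gasket. The aim of this section is the

\begin{Prop}\label{embedding}
The map $F$ sends $B\times\Omega$ into $X\setminus\{0\}$ and commutes with the actions of $\Z^2$. For every invariant $P$, the set $G_0=\{b\mid F(b)(0)=1\}$ satisfies $0<(m\otimes P)(G_0)\leq1$. If $P$ is ergodic, $F$ generates the Borel $\sigma$-algebra of $B\times\Omega$ modulo null sets.
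\end{Prop}

To recover $\xi$ from $F(\xi,\omega)$, we use the fact that the Fourier coefficients of the gasket do not tend to zero. For $s=1,2$, let $\chi_{n,s}$ be the character $(\xi_1,\xi_2)\mapsto\exp(2\pi i\,\xi_s/2^{M_n})$ of $\Z_2^2$. We regard characters of $\Z_2^2$ as functions on $B\times\Omega$.

\begin{Lem}\label{fourier}
There is $\lambda\neq0$ such that, for every $h$ in $L^1(m\otimes P)$ and $s=1,2$,
$$\int\chi_{n,s}\,h\,d(m\otimes P)\xrightarrow[n\to\infty]{}\lambda\int h\,d(m\otimes P).$$
\end{Lem}

\begin{proof}
We may assume that $h$ is supported in $(A+w)\times\Omega$ for some $w$ in $\Z^2$. By Lemma \ref{choice}(a), $\chi_{n,s}(w+c(j))$ tends to $1$ uniformly in $j\in C$. So it is enough to prove that $\int\chi_{n,s}h\,d\kappa\to\lambda\int h\,d\kappa$ for $h$ in $L^1(\kappa)$. By density, we may suppose that $h$ depends only on the first $L$ digits. Then
$$\int\chi_{n,s}h\,d\kappa=\left(\int\chi_{n,s}\Big(\sum_{i<L}2^id_i\Big)h\,d\kappa\right)\prod_{r=1}^{M_n-L}\frac{2+\exp(2\pi i/2^r)}3.$$
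The first factor tends to $\int h\,d\kappa$. The infinite product converges absolutely and none of its factors vanishes, so its value $\lambda$ is not zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{embedding}]
Write $\xi=k+c(J(\xi))+w$ with $k\in K^*$ and $w\in\Z^2$. For $j\sim J(\xi)$, the point $\xi-c(j)$ lies in $k+\Z^2$, hence not in $\Z^2$. By Lemma \ref{pascal}, each term of \eqref{defF} defines an element of $X$, so $F(\xi,\omega)$ is in $X$. Equivariance is immediate from the definition of $T_z$.

For $j\sim J(\xi)$, let $z_j=w+c(J(\xi)-j)$, so that $\xi-z_j=k+c(j)$. By Lemma \ref{separation}, only the term of index $j$ can contribute at the site $z_j$:
\begin{equation}\label{read}
F(\xi,\omega)(z_j)=a\big(j,g(j-J(\xi))\omega\big).
\end{equation}
Taking $j_1=0$, we see that $F(\xi,\omega)\neq0$. So the translates of $G_0$ cover $B\times\Omega$, and $G_0$ has positive measure.

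We have $G_0\subset B_0\times\Omega$, where $B_0=B\cap(K+c(C))$. If $k+c(j)$ is in $B$ with $k\in K$, then $k$ is in $K^*+\Z^2$, by \eqref{tail}. Split $K\cap(K^*+\Z^2)$ into disjoint Borel sets $K^{(i)}\subset K^*+w_i$, with $w_i\in\Z^2$. By Lemma \ref{kappa},
\begin{equation}\label{B0}
m(B_0)\leq\sum_im(K^{(i)}+c(C))=\sum_i\kappa(K^{(i)}-w_i)=\sum_i\kappa(K^{(i)})\leq1.
\end{equation}

Suppose now that $P$ is ergodic, and let $\cG$ be the completed $\sigma$-algebra generated by $F$. It is invariant. It is $\sigma$-finite, since it contains the translates of $G_0$. Hence the conditional expectation $\mathbb E(\chi|\cG)$ of a character $\chi$ of $\Z_2^2$ is defined. Both $\chi$ and $\mathbb E(\chi|\cG)$ are multiplied by $\chi(z)^{-1}$ under $T_z$. By Corollary \ref{ergodic}, $\mathbb E(\chi|\cG)$ is a constant multiple of $\chi$. If $\int_{G_0}\chi\neq0$, the constant is not zero, and $\chi$ is $\cG$-measurable. By Lemma \ref{fourier}, this applies to $\chi_{n,1}$ and $\chi_{n,2}$ for all large $n$. Thus $\xi$ is $\cG$-measurable.

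It remains to recover $\omega$. For almost every $\xi$ and every $\gamma$ in $\Gamma$, there are infinitely many $n$ with $\gamma_n=\gamma$ and $J(\xi)_n=0$. Indeed, this property holds $\nu$-almost surely and depends only on the class of $J(\xi)$ for $\sim$. Fix such a $\xi$, an element $\beta$ of $\Gamma$ and $r\geq1$. Replace the beginning of $J(\xi)$ by $10^{r-1}1$, and then change one suitable later coordinate from $0$ to $1$. We obtain $j\sim J(\xi)$ which begins with $10^{r-1}1$ and satisfies $g(j-J(\xi))=\beta$. By \eqref{read}, $F(\xi,\omega)(z_j)$ is the $r$-th bit of $\omega(\beta)$. As $z_j$ can be chosen to be a Borel function of $\xi$, this bit is $\cG$-measurable.
\end{proof}

For a character $\chi$ of $X$, we set $q_\chi(P)=(m\otimes P)(\{\chi\circ F=-1\})$.

\begin{Cor}\label{q}
If $\chi$ is not trivial, $q_\chi$ is a finite, continuous and positive function on the compact set of all $\Gamma$-invariant probability measures on $\Omega$.
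\end{Cor}

\begin{proof}
The character $\chi$ depends on the coordinates in a finite set $W\subset\Z^2$. For each $\xi$, the function $\omega\mapsto\chi(F(\xi,\omega))$ is continuous, and it is identically $1$ unless $\xi$ is in $B_0+W$. Finiteness and continuity follow from \eqref{B0} and dominated convergence.

If $q_\chi(P)=0$, almost all values of $F$ lie in $\bigcap_z\ker(\chi\circ T_z)$. This is a proper closed invariant subgroup of $X$. It is finite, because the dual of $X$ is the ring $\F_2[t,t^{-1},(1+t)^{-1}]$, whose nonzero ideals have finite index. Since $F$ does not vanish, finitely many translates of $G_0$ then cover almost all of $B\times\Omega$. This contradicts $m(B)=\infty$.
\end{proof}

\section{The Poisson suspension}
\label{poisson}

Fix $\tau>0$. For $P$ in $\cE(\Gamma)$, let $m_P=\tau\,m\otimes P$, and let $\cN$ be the Poisson point process on $B\times\Omega$ with intensity $m_P$. Its law $m_P^*$ is invariant under the action of $\Z^2$ on point configurations. We use the following standard facts, for which we refer to \cite[Chapters 4, 12 and 18]{LP} and \cite{Roy2}.
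\begin{enumerate}
\item[(P1)] Let $G$ have finite positive measure, and let $b$ be independent of $\cN$ and distributed according to the normalized restriction of $m_P$ to $G$. Then the law of $\cN+\delta_b$ is absolutely continuous with respect to $m_P^*$.
\item[(P2)] The compensated integral $I(h)=\int h\,d(\cN-m_P)$ defines an isometry from $L^2(m_P)$ onto a subspace $H_1$ of $L^2(m_P^*)$, the first chaos. For real $h$ and $s$,
$$\mathbb E(e^{isI(h)})=\exp\int(e^{ish}-1-ish)\,dm_P.$$
\item[(P3)] There is an orthogonal decomposition $L^2(m_P^*)=\bigoplus_{r\geq0}H_r$, in which $H_0$ is the space of constants and $H_r$ is identified with the $r$-th symmetric tensor power of $L^2(m_P)$. The map $T_z$ acts on $H_r$ as $U_z^{\otimes r}$.
\item[(P4)] The projection of $\Phi\in L^2(m_P^*)$ on $H_1$ is $I(h)$, where $h(b)=\mathbb E(\Phi(\cN+\delta_b)-\Phi(\cN))$.
\end{enumerate}
Weak convergence of unitary operators passes to tensor powers. So Proposition \ref{weaklimit} and (P3) give the

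\begin{Lem}\label{L}
As $n\to\infty$ along the integers with $(z_n,\gamma_n)=(z,\gamma)$, the Koopman operators of $T_{-v_n}$ on $L^2(m_P^*)$ converge weakly to
$$L_\gamma=\bigoplus_{r\geq0}2^{-r}V_\gamma^{\otimes r}.$$
In particular, $L_0$ is self-adjoint, and $H_r$ is its eigenspace for the eigenvalue $2^{-r}$.
\end{Lem}

The set $G_0$ has finite measure. So, almost surely, at each site of $\Z^2$ the sum
$$\Sigma(\cN)=\sum_{b\in\cN}F(b)$$
has finitely many nonzero terms, and it defines an element of $X$. The map $\Sigma$ is equivariant. We let $\mu_P$ be the law of $\Sigma(\cN)$. It is an invariant measure on $X$. For a character $\chi$ of $X$, the sign $\chi(\Sigma(\cN))$ is given by the parity of a Poisson variable with mean $\tau q_\chi(P)$, whence
\begin{equation}\label{coeff}
\widehat{\mu_P}(\chi)=\exp(-2\tau q_\chi(P)).
\end{equation}
In spite of the cancellations in the sum, no information is lost:

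\begin{Prop}\label{sum}
The map $\Sigma$ is an isomorphism from the Poisson suspension of $(B\times\Omega,m_P)$ onto $(X,\mu_P)$.
\end{Prop}

\begin{proof}
Let $\cH\subset L^2(m_P^*)$ be the closed subspace of functions of $\Sigma$. It is invariant under $\Z^2$, hence under the self-adjoint operator $L_0$, hence under the projection on $H_1$. For a character $\chi$ of $X$, we have $\chi(\Sigma(\cN+\delta_b))=\chi(F(b))\chi(\Sigma(\cN))$. By (P4), the projection of $\chi\circ\Sigma$ on $H_1$ is
$$\widehat{\mu_P}(\chi)\,I(\chi\circ F-1).$$
By \eqref{coeff}, the coefficient is not zero, so $I(\chi\circ F-1)$ belongs to $\cH$.

The functions $\chi-1$ span the space of locally constant functions with compact support in $X\setminus\{0\}$. By Proposition \ref{embedding}, $F_*m_P$ is a Radon measure on $X\setminus\{0\}$, and the functions $\chi\circ F-1$ span a dense subspace of $L^2(m_P)$. Hence $\cH$ contains $H_1$. So all the counting variables $\cN(G)$, with $m_P(G)<\infty$, are functions of $\Sigma$.
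\end{proof}

We can now recover $(\Omega,P)$ from any one of the maps $T_z$. The first half of the argument is Roy's \cite{Roy2}.

\begin{Prop}\label{rigidity}
Let $P,Q$ be in $\cE(\Gamma)$ and $z\neq0$. If $(X,\mu_Q,T_z)$ is a factor of (resp.\ is isomorphic to) $(X,\mu_P,T_z)$, then $(\Omega,Q)$ is a factor of (resp.\ is isomorphic to) $(\Omega,P)$.
\end{Prop}

\begin{proof}
By Proposition \ref{sum}, composition with the factor map is an isometry $\Theta:L^2(m_Q^*)\to L^2(m_P^*)$ which preserves the distributions of random variables and intertwines the powers of $T_z$. When $z_n=z$, the map $T_{-v_n}$ is such a power. By Lemma \ref{L}, we get $\Theta L_\gamma=L_\gamma\Theta$ for every $\gamma$ in $\Gamma$. Taking $\gamma=0$, we see that $\Theta$ sends the first chaos into the first chaos. So there is a real isometry $\vartheta:L^2(m_Q)\to L^2(m_P)$ with $\Theta I(h)=I(\vartheta h)$, and $\vartheta V_\gamma=V_\gamma\vartheta$ for all $\gamma$.

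Let $G$ be a set with $m_Q(G)<\infty$. The variables $I(\one_G)$ and $I(\vartheta\one_G)$ have the same infinitely divisible law. By (P2) and the uniqueness of the L\'evy measure, the image of $m_P$ under $\vartheta\one_G$ coincides on $\mathbb R\setminus\{0\}$ with $m_Q(G)\delta_1$. Thus $\vartheta\one_G=\one_{G'}$ for a set $G'$ with $m_P(G')=m_Q(G)$. As $\vartheta$ is a linear isometry, the map $G\mapsto G'$ preserves disjointness and disjoint unions.

Take $G=A\times\Omega$. Then $G'$ is invariant under the $R_\gamma$. Since $P$ is ergodic, $G'=A'\times\Omega$ modulo a null set, for some $A'\subset B$. On the subsets of $G$, our correspondence is an embedding of measure algebras of standard finite measure spaces. It is therefore induced by a measure preserving map
$$\Psi:(A'\times\Omega,m_P)\to(A\times\Omega,m_Q)$$
which commutes with the $R_\gamma$. If $\Theta$ is onto, the same reasoning applies to its inverse, and $\Psi$ is an isomorphism.

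The first coordinate of $\Psi$ is $\Gamma$-invariant, so $\Psi(\xi,\omega)=(\psi(\xi),\Psi_\xi(\omega))$. For almost every $\xi$, the map $\Psi_\xi$ is $\Gamma$-equivariant and $(\Psi_\xi)_*P$ is a $\Gamma$-invariant probability measure. The average of these measures over $A'$ is $Q$, which is ergodic. Hence $(\Psi_\xi)_*P=Q$ for almost every $\xi$, and $\Psi_\xi$ is a factor map from $(\Omega,P)$ onto $(\Omega,Q)$. If $\Psi$ is injective on a conull set, so is $\Psi_\xi$ for almost every $\xi$, by Fubini's theorem.
\end{proof}

\section{Proof of the theorem}
\label{proof}

\begin{proof}[Proof of the theorem]
By \eqref{coeff} and Corollary \ref{q}, the map $P\mapsto\mu_P$ is continuous. Moreover, for each nontrivial $\chi$, the function $q_\chi$ is bounded below by a positive constant. So $\mu_P\to\mu_0$ as $\tau\to\infty$, uniformly in $P$. We fix $\tau$ so large that all the $\mu_P$ lie in $\mathcal U$.

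We prove (i). Let $x$ be in the support of $\mu_P$ and let $y\neq0$ be in the support of $F_*m_P$. If $H$ is an open subgroup of $X$ which does not contain $y$, the set $G=F^{-1}(y+H)$ has finite positive measure. By (P1) applied to $G$, we get $\mu_P(x+y+H)>0$. So the support of $\mu_P$ is invariant under translation by the closed subgroup generated by the support of $F_*m_P$. By Corollary \ref{q}, no nontrivial character is trivial on this subgroup, which is therefore $X$.

Now fix $z\neq0$ and identify $L^2(\mu_P)$ with $L^2(m_P^*)$, by Proposition \ref{sum}. Let $\Phi\neq0$ be orthogonal to the constants, and let $\Phi_r$ be its component in $H_r$. Along the integers with $(z_n,\gamma_n)=(z,0)$, Lemma \ref{L} gives
$$\langle\Phi\circ T_{-v_n},\Phi\rangle\longrightarrow\sum_{r\geq1}2^{-r}\|\Phi_r\|^2\in\left(0,\tfrac12\|\Phi\|^2\right].$$
These $v_n$ are multiples of $z$ and tend to infinity. The limit is less than $\|\Phi\|^2$, so $\Phi$ is not an eigenfunction of $T_z$. It is not zero, so the spectral measure of $\Phi$ is not absolutely continuous, by the Riemann--Lebesgue lemma. Thus $T_z$ is weakly mixing and has singular spectrum. Its entropy is zero, because a transformation of positive entropy has a Lebesgue component in its spectrum \cite{Ro}.

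To prove (ii), let $\pi:(\Omega,P)\to(\Omega,Q)$ be a factor map. The map $(\xi,\omega)\mapsto(\xi,\pi(\omega))$ commutes with the $T_z$ and sends $m_P$ to $m_Q$. It induces a factor map between the Poisson suspensions, which is an isomorphism if $\pi$ is one. We conclude by Proposition \ref{sum}.

Finally, (iii) is Proposition \ref{rigidity}.
\end{proof}

\begin{proof}[Proof of the corollary]
To an ergodic transformation $R$ of $[0,1]$, associate the law of the sequence of binary expansions of the points $R^nt$, $n\in\Z$. This is an element of $\cE(\Z)$ which is isomorphic to $R$ and depends continuously on $R$ for the weak topology. By the theorem for $\Gamma=\Z$, isomorphism of ergodic transformations reduces to isomorphism of weakly mixing invariant measures on $X$. The latter relation is analytic, so the last assertions follow from \cite{FRW} and \cite{Hj}.

Conversely, an ergodic invariant measure on $X$ can be regarded as an element $P$ of $\cE(\Z^2)$. By the theorem for $\Gamma=\Z^2$, the isomorphism class of the ergodic transformation $(X,\mu_P,T)$ is a complete invariant of the isomorphism class of $P$. The measures $\mu_P$ have no atoms, so they can be transported to Lebesgue measure on $[0,1]$ in a Borel way. This gives the other reduction.
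\end{proof}

\section{Measures of positive entropy}
\label{entropy}

The measures $\mu_P$ have zero entropy, whereas the known rigidity theorems assume positive entropy. In this section we show that this assumption alone does not make the classification easier.

We use the dilation $\theta:X\to X$ of \cite[\S6]{Q}. The configuration $\theta(y)$ vanishes on $(2\Z)^2$, and its value at $2z+e_1$, $2z+e_2$ and $2z+e_1+e_2$ is $y(z)$. The map $\theta$ is an injective homomorphism, and $T_{2z}\theta=\theta T_z$.

\begin{Prop}
There is a continuous map $P\mapsto\mu_P'$ from $\cE(\Gamma)$ to the ergodic invariant measures on $X$ for which $T$ has positive entropy, such that the $\Z^2$-actions $(X,\mu_P')$ and $(X,\mu_Q')$ are isomorphic if and only if $(\Omega,P)$ and $(\Omega,Q)$ are.
\end{Prop}

\begin{proof}
Let $\rho_P$ be the law of $x=T\theta(y)+\theta(h)$, where $y$ and $h$ are independent with laws $\mu_P$ and $\mu_0$. We have $x(2z)=y(z)$ and $x(2z+e_1)=h(z)$. So the action of $(2\Z)^2$ on $(X,\rho_P)$ is isomorphic to the product of $(X,\mu_P)$ and $(X,\mu_0)$, which is ergodic. The restriction of $x$ to $(2\Z)^2$ has law $\mu_P$, and its restrictions to the three other cosets have law $\mu_0$. The ergodic measures $\mu_P$ and $\mu_0$ are distinct by \eqref{coeff}, hence mutually singular. Therefore the four translates of $\rho_P$ are mutually singular. Let $\mu_P'$ be their average. It is invariant and ergodic, and $T$ has positive entropy for it.

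The action $(X,\mu_P')$ is induced from the action of $(2\Z)^2$ on $(X,\rho_P)$. By (ii), its isomorphism class depends only on that of $P$. Conversely, an isomorphism between $(X,\mu_P')$ and $(X,\mu_Q')$ matches their ergodic components under $(2\Z)^2$. So $T\times T$ has the same isomorphism class for $\mu_P\otimes\mu_0$ and for $\mu_Q\otimes\mu_0$. The ergodic group automorphism $(X,\mu_0,T)$ has completely positive entropy (see \cite{Ro}), so the Pinsker factors of these products are $(X,\mu_P,T)$ and $(X,\mu_Q,T)$. We conclude by (iii).
\end{proof}

\section{Measures of ribbon type}
\label{ribbon}

Let $x$ be in $X$. From a site $z$ with $x(z)=1$, one can move to exactly one of the sites $z+e_1$ and $z+e_2$ so as to stay on the value $1$. This defines an infinite path starting at $z$. Quint's theorem \cite{Q} states that a nonatomic ergodic invariant measure is of one of two types. For the tree type, almost surely any two paths meet. For the ribbon type, almost surely the paths fall into infinitely many classes of paths that meet, each of which contains exactly one bi-infinite path. We do not know the type of $\mu_P$. However, a construction of \cite[\S6]{Q} shows that the ribbon type alone already carries the whole difficulty.

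\begin{Prop}
There is a continuous map $P\mapsto\mu_P''$ from $\cE(\Gamma)$ to the measures of ribbon type, such that the $\Z^2$-actions $(X,\mu_P'')$ and $(X,\mu_Q'')$ are isomorphic if and only if $(\Omega,P)$ and $(\Omega,Q)$ are.
\end{Prop}

\begin{proof}
Let $p\in X$ be the periodic configuration with $p(k,l)=0$ if $k\equiv l$ modulo $3$, and $p(k,l)=1$ otherwise. Set $\iota(y)=p+\theta(y)$ and
$$\Lambda=\{(k,l)\in(2\Z)^2\mid k\equiv l\bmod3\}.$$
This lattice has index $12$, and $T_z\iota=\iota T_{z/2}$ for $z$ in $\Lambda$. By (i), the measure $\iota_*\mu_P$ is $\Lambda$-ergodic and has no atoms. Let $\mu_P''$ be the average of its twelve translates. It is invariant, ergodic and nonatomic.

These translates are carried by the cosets $T_zp+T_z\theta(X)$, for $z$ in $\Z^2/\Lambda$. If $z\not\equiv z'$ modulo $2$, the subgroups $T_z\theta(X)$ and $T_{z'}\theta(X)$ meet only in $0$, so the two cosets have at most one common point. If $z\equiv z'$ modulo $2$ and $z-z'\notin\Lambda$, then $T_zp-T_{z'}p$ is a translate of $p$. It does not vanish identically on any coset of $(2\Z)^2$, so the two cosets are disjoint. Hence the twelve translates are mutually singular.

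It follows that $(X,\mu_P'')$ is induced from the action of $\Lambda$ on $(X,\iota_*\mu_P)$. By (ii), its isomorphism class depends only on that of $P$. Conversely, an isomorphism between $(X,\mu_P'')$ and $(X,\mu_Q'')$ matches their ergodic components under $\Lambda$. As $(2,2)$ is in $\Lambda$, the transformations $(X,\mu_P,TS)$ and $(X,\mu_Q,TS)$ are then isomorphic, and we conclude by (iii).

It remains to determine the type. Let $x=\iota(y)$, and let $z=(k,l)$ be a site with $k\equiv l$ modulo $6$. If $k$ and $l$ are even, then $x(z)=0$. If $z=2w+e_1+e_2$, then $x(z)=y(w)$, while $x(z-e_1)=x(z-e_2)=1+y(w)$. In both cases, no path enters $z$. As $k-l$ changes by $\pm1$ at each step, a path starting in a strip $6i<k-l<6i+6$ stays in it. Each of these strips contains a site with value $1$, namely $(6i+2,0)$. So there are paths that never meet, and $\mu_P''$ is of ribbon type.
\end{proof}

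\end{document}
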